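\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=32truemm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On the growth rates of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erschler showed that finitely generated groups have a continuum of growth rates, and Bodart and Osin found finitely presented groups with transcendental growth rates.
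In this paper, we prove that every computable real number $\alpha\geq 1$ is the growth rate of a finitely presented group with solvable word problem.
In particular, all real algebraic numbers greater than $1$ occur, and so does $\pi$.
The proof uses a formula for the growth rates of a class of wreath products, and combines it with the recursion theorem.
\end{abstract}

\maketitle

\section{Introduction}
A \textit{marked group} $(G,S)$ is a group $G$ equipped with a finite ordered generating set $S$.
We write $\abs{g}$ for the length of a shortest word over $S\cup S^{-1}$ representing $g\in G$, and $s_G(m)$ for the number of elements of length at most $m$.
The \textit{growth series} and the \textit{growth rate} of $(G,S)$ are
\begin{equation*}
f_G(z)=\sum_{g\in G}z^{\abs{g}},\qquad \omega(G,S)=\lim_{m\to\infty}\sqrt[m]{s_G(m)}.
\end{equation*}
It is a basic problem to determine which numbers are growth rates of groups in a given class (see \cite{GH97,GH01} and the introduction of \cite{Erschler}).
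We study this problem for finitely presented groups.

A real number is \textit{computable} if some algorithm approximates it by rational numbers to any requested precision.
Our result solves the problem for all such numbers (see Section \ref{sec:5}).

\begin{theo*}
For every computable real number $\alpha\geq 1$, there exist a finitely presented group $G$ with solvable word problem and a finite generating set $S$ of $G$ such that $\omega(G,S)=\alpha$.
\end{theo*}

For the classical families of finitely presented groups, the growth rate obeys strong arithmetic restrictions.
Coxeter systems and hyperbolic groups have rational growth series, so their growth rates are algebraic integers (see \cite[Chapter VI]{Harpe}).
For finitely generated groups, Grigorchuk and de la Harpe showed that growth rates accumulate at $1$ \cite{GH01}, and Erschler obtained a continuum of values from infinite small cancellation presentations \cite{Erschler}.
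Kassabov and Pak proved analogues of the latter result for other parameters of Cayley graphs \cite{KP}.
Louvaris, Wise and Yehuda realized every number in $[1,2r-1]$ as the relative growth rate of a subgroup of the free group of rank $r$ \cite{LWY}.
The work closest to ours is due to Bodart and Osin \cite{BO}.
They obtained finitely presented groups with transcendental growth rates by relating the computability of the growth rate to the word problem.
Their method does not prescribe the value, and we know of no earlier method that produces, for instance, the value $\pi$.
Our theorem is in the spirit of the description of the entropies of multidimensional shifts of finite type by Hochman and Meyerovitch \cite{HM}.
Unlike that description, it leaves open which non-computable numbers occur (see Section \ref{sec:6}).

Part of our argument resembles Yukita's proof that the growth rate is continuous on the space of Coxeter systems \cite{Yukita}.
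There Steinberg's formula exhibits $\omega^{-1}$ as the first zero of a function which converges normally when the group varies, and monotonicity controls the approach to the limit.
In Section \ref{sec:3}, we find a substitute for Steinberg's formula which applies to an arbitrary marked group $A$.
We construct a group $\Theta(A)$ for which $\omega^{-1}$ is the first positive zero of $1-z^\rho(f_A(z)-1)$, where $\rho$ is a large rational number.
It then suffices to prescribe a value of $f_A$ inside its disk of convergence, and this value is a continuous and monotone function of the relations of $A$.

To reach an exact value we impose infinitely many relations, and they must follow from finitely many.
A Higman embedding achieves this, but the embedding changes the growth series that we are trying to prescribe.
We resolve the circularity as follows.
In Section \ref{sec:4}, we attach a finitely presented group to every program $e$.
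In Section \ref{sec:5}, we express the relevant value of the growth series as $\Phi_e(W_e)$, where $W_e$ is the set enumerated by $e$, and we compute from $e$ a set $R(e)$ for which $\Phi_e(R(e))$ is a value that we want.
The recursion theorem then provides a program with $W_e=R(e)$.

\section{Marked groups and computability}\label{sec:2}
This section collects the facts that we use (see \cite{Harpe} for growth and \cite{Rogers} for computability).
We omit the generating set from the notation when it is understood.

Let $a_G(m)$ be the number of elements of length $m$.
Both $s_G$ and $a_G$ are submultiplicative.
Hence $\omega(G)=\inf_{m\geq1} s_G(m)^{1/m}$.
If $G$ is infinite, then the radius of convergence of $f_G$ is $\omega(G)^{-1}$, and
\begin{equation}\label{eq:fekete}
a_G(m)\geq\omega(G)^m\quad\text{for all } m\geq 0.
\end{equation}
A direct product is marked by the union of the generating sets of its factors, so that $f_{G\times G'}=f_Gf_{G'}$.
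Marked groups $G_k$ \textit{converge} to $G$ if, for every $m$, the labeled balls of radius $m$ in $G_k$ and $G$ agree for all large $k$.

We number all programs by $\N=\{0,1,\ldots\}$ in the standard way, and write $W_e$ for the set of inputs on which the program $e$ halts.
We use Kleene's recursion theorem in the following form.

\begin{theo}[{\cite[Section 11.2]{Rogers}}]\label{theo:kleene}
Let $R(e)\subset\N$ $(e\in\N)$ be sets such that $\{(e,i)\mid i\in R(e)\}$ is computably enumerable.
Then $W_e=R(e)$ for some $e$.
\end{theo}

A finitely generated subgroup $B$ of a finitely generated group $K$ is \textit{undistorted} if there is a constant $c_0$ with $\abs{g}_B\leq c_0\abs{g}_K$ for all $g\in B$.
The next theorem refines Higman's embedding theorem \cite{Higman}.

\begin{theo}[{\cite[Theorem 1.1]{BORS}}]\label{theo:bors}
Every finitely generated group with solvable word problem is an undistorted subgroup of a finitely presented group with solvable word problem.
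\end{theo}

More precisely, if the word problem is solvable in time $T(n)$ and $T^4$ is superadditive, then the ambient group in \cite{BORS} has an isoperimetric function equivalent to $n^2T(n^2)^4$.
One may take $T$ computable, and a computable isoperimetric function solves the word problem.

\begin{lem}\label{lem:involutions}
The finitely presented group in Theorem \ref{theo:bors} can be chosen to be generated by finitely many involutions.
\end{lem}
\begin{proof}
Let $K_0=\gen{k_1,\ldots,k_r}$ be given by Theorem \ref{theo:bors}, and let $k_0$ be its identity element.
The elements $h_i=(k_i,1)$ $(0\leq i\leq r)$ generate $K_0\times\Z$ and have infinite order.
Membership in $\gen{h_i}$ is decidable, because the second coordinate determines the exponent.
Set
\begin{equation*}
K=\gen{K_0\times\Z,\ u_0,\ldots,u_r\mid u_i^2=(u_ih_i)^2=1\ (0\leq i\leq r)}.
\end{equation*}
This group is finitely presented and is generated by the involutions $u_i$ and $u_ih_i$.
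It is obtained by amalgamating an infinite dihedral group along each $\gen{h_i}$.
Consider a word in the $h_i^{\pm1}$ and the $u_i$ which contains some $u_i$ and represents an element of $K_0\times\Z$.
By the normal form theorem, it has a subword $u_jwu_j$, where $w$ is a word in the $h_i^{\pm1}$ representing an element of $\gen{h_j}$.
This subword can be replaced by the shorter word $w^{-1}$.
Therefore $K_0\times\Z$ is undistorted in $K$, and the word problem of $K$ is solvable.
\end{proof}

\section{Wreath products and the growth rates}\label{sec:3}
In this section, we construct markings in which it is expensive to pass from one generator to another.
The idea of placing generators at distant points of a Schreier graph of the Grigorchuk group is taken from Bartholdi and Erschler \cite{BE15}.

\begin{defi}
A \textit{frame} consists of a finite set $X$, a set $\Sigma$ of involutions of $X$ generating a transitive group $Q$, and distinct points $\xi_0,\ldots,\xi_r\in X$ called the \textit{sites}.
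The group $Q$ acts on the right.
For a word $w=q_1\cdots q_n$ over $\Sigma$, the \textit{trajectory} of $\xi\in X$ is $\xi,\xi q_1,\ldots,\xi q_1\cdots q_n$.
Its \textit{itinerary} is the list of the indices of the sites that it meets, with consecutive repetitions erased.
Let $\nu(w)$ be the sum of the lengths of the itineraries of all $\xi\in X$.
The frame is \textit{$\eta$-slow} if there is a constant $c$ such that $\nu(w)\leq\eta n+c$ for every $n$ and every word $w$ of length $n$.
\end{defi}

The first Grigorchuk group is generated by four involutions of the rooted binary tree, and it acts transitively on each level $\{0,1\}^j$ (see \cite[Chapter VIII]{Harpe}).

\begin{theo}[{\cite[Proposition 4.4]{BE12}}]\label{theo:BE}
Let $\Delta(l)$ be the largest cardinality of the set $\{1^\infty q_{i+1}\cdots q_k\mid 0\leq i\leq k\}$, where $q_1\cdots q_k$ ranges over the words of length at most $l$ in the four generators.
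Then $\Delta(l)=O(l^{0.77})$.
\end{theo}

\begin{lem}\label{lem:frame}
For every $r\geq1$ and $\eta>0$, there exists an $\eta$-slow frame with $r+1$ sites.
\end{lem}
\begin{proof}
Choose $l\geq1$ with $(r+1)\Delta(l)\leq\eta l$.
For large $j$, some point $p\in\{0,1\}^j$ is at distance more than $l$ from $1^j$ in the Schreier graph.
Let $X=\{0,\ldots,r\}\times\{0,1\}^j$ and $\xi_i=(i,1^j)$.
Let $\Sigma$ consist of the four generators, acting on the second coordinate, and of the transpositions of $(0,p)$ and $(i,p)$ for $1\leq i\leq r$.
The resulting action is transitive.

Let $w$ be a word of length at most $l$.
A trajectory which meets $\xi_i$ cannot meet $(i,p)$.
Hence it is not moved by the transpositions, and it meets no other site.
Let $q_1\cdots q_k$ be obtained from $w$ by deleting the transpositions.
Then the trajectory ends at a point of the form $(i,1^jq_{h+1}\cdots q_k)$, and there are at most $\Delta(l)$ such points.
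Distinct trajectories have distinct endpoints, so $\nu(w)\leq(r+1)\Delta(l)\leq\eta l$.
Since $\nu(ww')\leq\nu(w)+\nu(w')$, every word $w$ of length $n$ satisfies $\nu(w)\leq\eta n+\eta l$.
\end{proof}

\begin{defi}
Fix a frame, and let $L$ be a group generated by finite sets $S_0,\ldots,S_r$.
The \textit{wreath product} $L\wr_XQ$ consists of the pairs $\gamma=((\gamma_\xi)_{\xi\in X},q)\in L^X\times Q$, with the product
\begin{equation*}
((\gamma_\xi),q)\,((\gamma'_\xi),q')=((\gamma_\xi\gamma'_{\xi q}),qq').
\end{equation*}
We mark it by $\Sigma$ together with the elements of $S_i$ placed in the coordinate $\xi_i$, for $0\leq i\leq r$.
\end{defi}

These elements generate because $Q$ is transitive.
When a word in them is evaluated, a letter from $S_i^{\pm1}$ contributes to exactly one coordinate, namely to that of the point whose trajectory is at $\xi_i$ when the letter is read.
If $L$ is finitely presented with solvable word problem, then so is $L\wr_XQ$, since it contains $L^X$ with finite index.

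Suppose that $L=L_0*\cdots*L_r$, where $L_i=\gen{S_i}$.
Each coordinate of $\gamma$ then has a normal form, whose \textit{syllables} are non-trivial elements of the factors.
Let $\norm{\gamma}$ be the sum of the lengths of all syllables of all coordinates.
The \textit{type} of $\gamma$ consists of $q$ and, for each $\xi$, the list of the indices of the factors containing the successive syllables of $\gamma_\xi$.
For a type $\tau$, let $\lambda(\tau)$ be the least length of a word over $\Sigma$ with value $q$ such that, for every $\xi$, this list is a subsequence of the itinerary of $\xi$.

\begin{lem}\label{lem:length}
If $\gamma$ has type $\tau$, then $\abs{\gamma}=\norm{\gamma}+\lambda(\tau)$.
If the frame is $\eta$-slow with constant $c$, then the coordinates of $\gamma$ have at most $\eta\abs{\gamma}+c$ syllables in total.
\end{lem}
\begin{proof}
A word representing $\gamma$ has at least $\norm{\gamma}$ letters outside $\Sigma$.
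The normal form of $\gamma_\xi$ arises from the letters contributing to it by merging and cancelling.
Hence the letters in $\Sigma$ form a word as in the definition of $\lambda(\tau)$, and $\abs{\gamma}\geq\norm{\gamma}+\lambda(\tau)$.
Conversely, take a word $w$ realizing $\lambda(\tau)$.
For each syllable, insert a shortest word representing it at the corresponding visit to a site.
This gives a word for $\gamma$ of length $\norm{\gamma}+\lambda(\tau)$.
Finally, the number of syllables is at most $\nu(w)\leq\eta\abs{\gamma}+c$.
\end{proof}

For a frame with two sites and a marked group $A$, we set
\begin{equation*}
\Theta(A)=(A*\Z/2\Z)\wr_XQ.
\end{equation*}
The following proposition plays the role of Steinberg's formula.

\begin{prop}\label{prop:formula}
For every $\rho_0>0$, there exist a frame with two sites and a rational number $\rho\geq\rho_0$ with the following property.
If a marked group $A$ and a number $0<z<1$ satisfy
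\begin{equation}\label{eq:zero}
z^\rho\,(f_A(z)-1)=1,
\end{equation}
then $\omega(\Theta(A))=z^{-1}$.
\end{prop}
\begin{proof}
Take an $\eta$-slow frame with two sites, where $\eta=2/\rho_0$.
Let $\nu_n$ be the maximum of $\nu(w)$ over the words of length $n$.
Associate with a word its value in $Q$ and the last site, if any, met by each trajectory.
There are finitely many such states.
Appending a letter changes the state and increases $\nu$ by a non-negative integer, and both effects depend only on the state and the letter.
We obtain a finite directed graph with integer weights, in which every vertex is reachable from the state of the empty word.
Let $\kappa$ be the largest mean weight of a simple directed cycle.
Every path decomposes into simple cycles and a simple path, and one may run around an optimal cycle repeatedly.
Hence
\begin{equation*}
\nu_n=\kappa n+O(1).
\end{equation*}
The number $\kappa$ is rational and at most $\eta$.
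It is positive, since by transitivity a trajectory can go back and forth between the sites.
Set $\rho=1+2/\kappa$.

For a type $\tau$, let $m(\tau)$ and $m'(\tau)$ be the total numbers of syllables from $A$ and from $\Z/2\Z$.
The syllables alternate in each coordinate.
Thus $\abs{m(\tau)-m'(\tau)}\leq\#X$, and the number of types with $m(\tau)=m$ is bounded by a polynomial in $m$.
By Lemma \ref{lem:length}, for $0<t\leq z$,
\begin{equation}\label{eq:series}
f_{\Theta(A)}(t)=\sum_\tau t^{\lambda(\tau)+m'(\tau)}(f_A(t)-1)^{m(\tau)}.
\end{equation}
From $m(\tau)+m'(\tau)\leq\nu_{\lambda(\tau)}$ we obtain $\lambda(\tau)+m'(\tau)\geq\rho\,m(\tau)-O(1)$.
For $t<z$ we have $t^\rho(f_A(t)-1)<1$, so the series \eqref{eq:series} converges.

On the other hand, the value and the itineraries of a word realizing $\nu_n$ form a type $\tau_n$ with $\lambda(\tau_n)\leq n$ and $m(\tau_n)+m'(\tau_n)=\nu_n$.
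Then $m(\tau_n)\to\infty$ and $\lambda(\tau_n)+m'(\tau_n)\leq\rho\,m(\tau_n)+O(1)$.
For $t=z$, the corresponding terms of \eqref{eq:series} are bounded below by a positive constant, so the series diverges.
Therefore its radius of convergence is $z$.
\end{proof}

Since $f_{\Z/3\Z}(z)=1+2z$, we have $\omega(\Theta(\Z/3\Z))=2^{1/(\rho+1)}$.
This gives the following (compare \cite{GH01}).

\begin{cor}\label{cor:small}
There exist finitely presented marked groups with solvable word problem whose growth rates are algebraic, greater than $1$, and arbitrarily close to $1$.
\end{cor}

The argument of \cite[Section 3]{Yukita} now applies without any assumption on the relations of $A$.

\begin{cor}\label{cor:continuity}
Fix a frame as in Proposition \ref{prop:formula}.
The function $A\mapsto\omega(\Theta(A))$ is continuous on the marked groups of order at least $3$.
Its value is computable whenever $A$ has solvable word problem.
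\end{cor}
\begin{proof}
The left-hand side of \eqref{eq:zero} is strictly increasing on $[0,\omega(A)^{-1})$, and it exceeds $1$ near the right endpoint.
This follows from \eqref{eq:fekete} if $A$ is infinite, and from $\#A\geq3$ otherwise.
Hence \eqref{eq:zero} has a unique solution $z_0$ in this interval.
Choose $z_0<z_1<\omega(A)^{-1}$, and choose $m$ with $s_A(m)z_1^m<1$.
Every marked group $A'$ close to $A$ satisfies $s_{A'}(j)\leq s_A(m)^{\lceil j/m\rceil}$ for all $j$.
Therefore $A_k\to A$ implies that $f_{A_k}\to f_A$ uniformly on the disk $\abs{z}\leq z_1$, and the solutions of \eqref{eq:zero} converge to $z_0$.
If the word problem of $A$ is solvable, the same bound allows us to compute $f_A$ on $[0,z_1]$ to any precision.
By strict monotonicity, $z_0$ is computable.
\end{proof}

\section{The groups associated with programs}\label{sec:4}
In this section and the next, we fix a computable number $\alpha>1$ and set $z=\alpha^{-1}$.
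By Corollary \ref{cor:small}, we also fix a finitely presented marked group $\Lambda$ with solvable word problem whose growth rate $\beta$ is algebraic and satisfies
\begin{equation}\label{eq:beta}
1<\beta^3<\alpha.
\end{equation}
We identify $\Lambda$ with $\N$ by the shortlex order, and regard each $W_e$ as a subset of $\Lambda$.

The first ingredient is a version of P.~Hall's group with large center \cite{Hall}.

\begin{defi}
Let $\F_2$ be the field with two elements, and let $H=H(\Lambda)$ be the group of matrices
\begin{equation*}
\begin{pmatrix}1&u&c\\0&g&v\\0&0&1\end{pmatrix}
\qquad(g\in\Lambda,\ u,v,c\in\F_2[\Lambda]).
\end{equation*}
We identify $\Lambda$ with the diagonal subgroup.
Let $x$ and $y$ be the elementary matrices with $u=1$ and with $v=1$, respectively.
For $g\in\Lambda$, let $\zeta_g$ be the elementary matrix with $c=g$.
For $R\subset\Lambda$, set $Z_R=\gen{\zeta_g\mid g\in R}$.
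\end{defi}

The subgroup $Z_\Lambda$ is central, and the $\zeta_g$ form a basis of it over $\F_2$.
We say that $\zeta\in Z_\Lambda$ \textit{involves} $g$ if its coefficient at $\zeta_g$ is non-zero.
The elements $g^{-1}xg$ and $gyg^{-1}$ are the elementary matrices with $u=g$ and with $v=g$, and
\begin{equation}\label{eq:zeta}
(xgyg^{-1})^2=\zeta_g.
\end{equation}
Hence $H$ is generated by $x$, $y$ and the generators of $\Lambda$, and we use this marking.
The word problem of $H$ is solvable.

The \textit{$\Lambda$-value} of a word is the product, in order, of those of its letters that belong to $\Lambda$.
The next lemma says that the four occurrences of $g^{\pm1}$ in \eqref{eq:zeta} cannot be avoided.

\begin{lem}\label{lem:four}
Let $w$ be a word over $\Lambda\cup\{x,y\}$ representing an element of $Z_\Lambda$ which involves $g$.
Then $w=w_0w_1w_2w_3w_4$, where the $\Lambda$-values of $w_1,w_2,w_3,w_4w_0$ are either $g,g^{-1},g,g^{-1}$ or $g^{-1},g,g^{-1},g$.
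\end{lem}
\begin{proof}
Write $w=s_1\cdots s_n$, and call the $\Lambda$-value $p_i$ of $s_1\cdots s_{i-1}$ the position of $s_i$.
The $\Lambda$-value of $w$ is $1$, and matrix multiplication gives the entries
\begin{equation*}
u=\sum_{s_i=x}p_i^{-1},\qquad v=\sum_{s_j=y}p_j,\qquad c=\sum_{i<j,\ s_i=x,\ s_j=y}p_i^{-1}p_j.
\end{equation*}
Since $u=v=0$, each of $x$ and $y$ occurs an even number of times at every position.
Since $g$ appears in $c$, there is $p\in\Lambda$ for which the number of pairs consisting of an $x$ at position $p$ and a later $y$ at position $pg$ is odd.
Keep only the letters $x$ at $p$ and the letters $y$ at $pg$.
If the resulting word were of the form $x^iy^jx^k$ or $y^ix^jy^k$, then $j$ would be even, and so would be the number of pairs.
Therefore it has a subsequence $xyxy$ or $yxyx$.
Cutting $w$ just before these four letters gives the decomposition.
\end{proof}

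Next, we record the computations of all programs in a single group with solvable word problem.
Fix a computable bijection $(i,k)\mapsto s$ from $\N^2$ to $\N$ with $s\geq i$.
Let $E\subset\N^2$ be the set of pairs $(e,s)$ such that the program $e$ halts on the input $i$ in exactly $k$ steps, and in this case let $g(e,s)\in\Lambda$ be the element numbered $i$.
Then $E$ is decidable, $g(e,s)$ is computable, and
\begin{equation}\label{eq:enumeration}
W_e=\{g(e,s)\mid (e,s)\in E\},\qquad\abs{g(e,s)}\leq s.
\end{equation}

Let $D=H(\Z^2)$, where $\Z^2=\gen{t_1,t_2}$.
We write $x',y'$ for its two elementary generators, and $d_{e,s}$ for its central element with $c=t_1^et_2^s$.
The subgroup
\begin{equation*}
D_e=\gen{x',\ t_1^ey't_1^{-e},\ t_2}
\end{equation*}
consists of the matrices with $g\in\gen{t_2}$, $u\in\F_2[t_2^{\pm1}]$ and $v,c\in t_1^e\,\F_2[t_2^{\pm1}]$.
Set
\begin{equation*}
V=\gen{(\zeta_{g(e,s)},d_{e,s})\mid(e,s)\in E},\qquad B=(H\times D)/V,
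\end{equation*}
and mark $B$ by the generators of $H$ and $D$.
The $d_{e,s}$ are linearly independent, so an element of the central subgroup $V$ can be computed from its second coordinate.
Hence the word problem of $B$ is solvable, and $H$ embeds in $B$.
Let $\overline{D}_e$ be the image of $D_e$ in $B$.
It commutes with $H$, and we set $B_e=H\overline{D}_e$.
A product of distinct elements $d_{e',s}$ lies in $D_e$ exactly when every $e'$ equals $e$.
Therefore
\begin{equation}\label{eq:intersection}
H\cap\overline{D}_e=Z_{W_e}.
\end{equation}

By Lemma \ref{lem:involutions}, we fix a finitely presented group $K\supset B$ with solvable word problem, a finite set $S_K$ of involutions generating $K$, and an integer $c_0\geq1$ such that $\abs{k}_B\leq c_0\abs{k}_K$ for $k\in B$.
None of these depends on $e$.

\begin{lem}\label{lem:section}
There is an algorithm which, given $e\in\N$ and $k\in K$, computes elements $\widehat{k}\in K$ and $\sigma(k)\in H$ with the following properties.
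\begin{itemize}
\item[(i)] For fixed $e$, the element $\widehat{k}$ depends only on $kB_e$, and $k\in\widehat{k}\,\sigma(k)\overline{D}_e$.
\item[(ii)] We have $\sigma(k)=h\zeta$, where $\abs{h}_H\leq2c_0\abs{k}$ and $\zeta\in Z_\Lambda$ involves only elements of length at most $2c_0\abs{k}$.
\end{itemize}
\end{lem}
\begin{proof}
The image of $(h,d)\in H\times D$ lies in $B_e$ if and only if
\begin{equation}\label{eq:membership}
d\in D_e\cdot\prod_{(e',s)\in I}d_{e',s}
\end{equation}
for a finite set $I\subset E$ all of whose elements have $e'\neq e$.
The only candidate for $I$ is the set of exponents of the monomials $t_1^{e'}t_2^s$ with $e'\neq e$ in the entry $c$ of $d$.
So this condition is decidable.
Membership in $B$ is decidable in $K$, because $B$ is undistorted.
Hence membership in $B_e$ is decidable in $K$, uniformly in $e$.

Let $\widehat{k}$ be the shortlex least element of $kB_e$.
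The element $\widehat{k}^{-1}k\in B_e$ has length at most $2c_0\abs{k}$ in $B$.
Its shortlex word in $B$ defines a pair $(h,d)$ with $\abs{h},\abs{d}\leq2c_0\abs{k}$.
With $I$ as in \eqref{eq:membership}, set $\sigma(k)=h\prod_{(e',s)\in I}\zeta_{g(e',s)}$.
Then (i) holds.
Every monomial in the entry $c$ of $d$ is the $\Z^2$-value of a subword of a shortest word for $d$.
Thus $s\leq\abs{d}$ for $(e',s)\in I$, and (ii) follows from \eqref{eq:enumeration}.
\end{proof}

The following definition combines a fiber product, as in \cite{Mihailova}, with the device of adjoining a letter which centralizes a subgroup, as in \cite{Higman}.

\begin{defi}
Let $P=\Lambda*\gen{x\mid x^2}*\gen{y\mid y^2}$, and let $\psi:P\to H$ be the natural epimorphism.
For $e\in\N$, set
\begin{align*}
C_e&=\{(p,\psi(p)d)\mid p\in P,\ d\in\overline{D}_e\}\subset P\times K,\\
L_e&=\gen{P\times K,\ b\mid b^2=1,\ b\text{ commutes with }C_e}.
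\end{align*}
\end{defi}

The subgroup $C_e$ is a homomorphic image of $P\times D_e$, so it is finitely generated.
Hence $L_e$ is finitely presented.
The presentation shows that $L_e=U\rtimes(P\times K)$, where $U$ is the free product of groups of order $2$ indexed by $(P\times K)/C_e$, and $b$ is the generator indexed by $C_e$.

Let $T=\{x,y,b\}\sqcup S_K$, and let $\widetilde{L}$ be the free product of $\Lambda$ and of the groups $\gen{t\mid t^2}$ for $t\in T$.
Every $L_e$ is a quotient of $\widetilde{L}$.
Let $\varphi:\widetilde{L}\to P\times K$ be the natural epimorphism sending $b$ to the identity.
We now describe equality in $L_e$ in a way that still makes sense when $W_e$ is replaced by an arbitrary set.

\begin{defi}
Let $e\in\N$ and $R\subset\Lambda$.
The \textit{$R$-label} of $(p,k)\in P\times K$ is
\begin{equation*}
\bigl(\widehat{k},\ \sigma(k)\psi(p)^{-1}Z_R\bigr)\in K\times H/Z_R.
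\end{equation*}
Let $U_R$ be the free product of groups of order $2$ indexed by $K\times H/Z_R$.
Write $w\in\widetilde{L}$ in normal form.
To each occurrence of $b$, assign the $R$-label of $\varphi(w_1)$, where $w_1$ is the prefix preceding it.
Let $u_R(w)\in U_R$ be the product, in order, of the generators indexed by these labels.
We write $w\sim_Rw'$ if $\varphi(w)=\varphi(w')$ and $u_R(w)=u_R(w')$.
\end{defi}

This is an equivalence relation depending on $e$, and it becomes coarser as $R$ increases.
It need not be compatible with multiplication.

\begin{lem}\label{lem:relation}
\begin{itemize}
\item[(i)] Given $e$, $w$ and $w'$, one can compute a finite set $F\subset\Lambda$ such that, for every $R$, the validity of $w\sim_Rw'$ can be decided from $R\cap F$.
\item[(ii)] The elements $w$ and $w'$ have the same image in $L_e$ if and only if $w\sim_{W_e}w'$.
\end{itemize}
In particular, $L_e$ has solvable word problem if $W_e$ is decidable.
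\end{lem}
\begin{proof}
To decide $w\sim_Rw'$, we only need to know which of the finitely many labels that occur are equal.
This asks whether finitely many explicit matrices lie in $Z_R$, which proves (i).

Since $H$ commutes with $\overline{D}_e$, we have $(p,k)C_e=(p',k')C_e$ if and only if $k\psi(p)^{-1}\overline{D}_e=k'\psi(p')^{-1}\overline{D}_e$.
By Lemma \ref{lem:section}, $k\psi(p)^{-1}\overline{D}_e=\widehat{k}\,\sigma(k)\psi(p)^{-1}\overline{D}_e$.
Together with \eqref{eq:intersection}, this shows that two elements of $P\times K$ lie in the same coset of $C_e$ exactly when their $W_e$-labels agree.
Thus $U$ is a free factor of $U_{W_e}$, and the image of $w$ in $L_e=U\rtimes(P\times K)$ is $u_{W_e}(w)\varphi(w)$.
This proves (ii).
\end{proof}

\section{The values of the growth series}\label{sec:5}
In this section, we estimate the effect on the growth series of adding one element to $R$, and then prove the main theorem.
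Set
\begin{equation*}
\delta=1/64,\qquad\theta=\beta^{-1-\delta},\qquad Y=z^{1/2}\beta^{1+2\delta}.
\end{equation*}
Then $f_\Lambda(\theta)<\infty$, and $Y<1$ by \eqref{eq:beta}.

\begin{defi}
Let $\mathcal{A}$ be the alphabet $(\Lambda\setminus\{1\})\sqcup T$.
Fix a rational number $\varepsilon>0$ with $\varepsilon(f_\Lambda(\theta)-1+\#T)\leq1/2$.
We give the letters the \textit{weights} $\mu(g)=\varepsilon\theta^{\abs{g}}$ for $g\in\Lambda\setminus\{1\}$ and $\mu(t)=\varepsilon$ for $t\in T$.
The weight $\mu(w)$ of a word $w$ over $\mathcal{A}$, reduced or not, is the product of the weights of its letters.
The \textit{$\Lambda$-length} of $w$ is the sum of the lengths of its letters from $\Lambda$.
For $g\in\Lambda$, let $M(g)$ be the total weight of the words with $\Lambda$-value $g$.
\end{defi}

The total weight of all words is at most $2$, so $\sum_gM(g)\leq2$.
Formal inversion of words preserves weights, so $M(g^{-1})=M(g)$.

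\begin{lem}\label{lem:omega}
Given $n\geq1$, one can compute a set $\Omega_n$ of elements of $\Lambda$ of length $n$ such that $\#\Omega_n\geq\beta^n/2$ and $M(g)\leq5\beta^{-n}$ for all $g\in\Omega_n$.
\end{lem}
\begin{proof}
The terms $a_\Lambda(m)\theta^m$ are computable and decay exponentially.
Hence $f_\Lambda(\theta)$ is computable, and so is the total weight of all words.
By listing words until their weights nearly exhaust this total, we can compute $M(g)$ to any precision.
We can therefore select a set $\Omega_n$ of elements of length $n$ which contains all those with $M(g)\leq4\beta^{-n}$ and none with $M(g)>5\beta^{-n}$.
At most $\beta^n/2$ elements satisfy $M(g)>4\beta^{-n}$, while $a_\Lambda(n)\geq\beta^n$ by \eqref{eq:fekete}.
\end{proof}

Choose $\eta>0$ so small that
\begin{equation}\label{eq:eta}
(\varepsilon\theta)^{-(1+8c_0)\eta}<\beta^\delta,\qquad
Y^{-64c_0\eta}\leq\beta^{1/4},\qquad
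Y^{1/(2c_0\eta)}\leq z^4.
\end{equation}
Fix an $\eta$-slow frame, with constant $c$, which has one site for $\Lambda$ and one site for each $t\in T$.
It defines marked groups
\begin{equation*}
\widetilde{\Gamma}=\widetilde{L}\wr_XQ,\qquad\Gamma_e=L_e\wr_XQ.
\end{equation*}
For $\gamma,\gamma'\in\widetilde{\Gamma}$, write $\gamma\sim_R\gamma'$ if their components in $Q$ agree and $\gamma_\xi\sim_R\gamma'_\xi$ for every $\xi$.
Set
\begin{equation*}
\Phi_e(R)=\sum_{\mathcal{O}\in\widetilde{\Gamma}/\sim_R}z^{\min\{\abs{\gamma}\,\mid\,\gamma\in\mathcal{O}\}}.
\end{equation*}
By Lemma \ref{lem:relation}, the classes for $R=W_e$ are the fibers of $\widetilde{\Gamma}\to\Gamma_e$.
Hence
\begin{equation}\label{eq:true}
f_{\Gamma_e}(z)=\Phi_e(W_e).
\end{equation}
Below, $C$ denotes positive constants which depend only on the objects fixed so far.
In particular, they are independent of $e$ and $R$.

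\begin{lem}\label{lem:phi}
The function $\Phi_e$ is non-increasing, and $1\leq\Phi_e(R)\leq f_{\widetilde{\Gamma}}(z)<\infty$.
If sets $R_j$ increase to $R$, then $\Phi_e(R_j)\to\Phi_e(R)$.
Given $e$ and a finite set $R$, one can compute $\Phi_e(R)$ to any precision.
\end{lem}
\begin{proof}
For $\gamma\in\widetilde{\Gamma}$, let $\mu(\gamma)$ be the product of the weights of the normal forms of its coordinates.
Then $\sum_\gamma\mu(\gamma)\leq2^{\#X}\#Q$.
If $\abs{\gamma}=m$, then $\mu(\gamma)\geq\theta^m\varepsilon^{\eta m+c}$ by Lemma \ref{lem:length}.
By \eqref{eq:eta}, it follows that $a_{\widetilde{\Gamma}}(m)\leq C\beta^{(1+2\delta)m}$.
Since $Y<1$, the classes which miss the ball of radius $m$ contribute at most $Cz^{m/2}$ to $\Phi_e(R)$.
By Lemma \ref{lem:relation}, the contribution of the other classes can be computed from the intersection of $R$ with a finite set, which is itself computable from $e$ and $m$.
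This proves finiteness, continuity and computability.
Monotonicity holds because classes merge as $R$ increases, and the class of the identity contributes $1$.
\end{proof}

The next proposition is the main estimate.
It implies that one element of $\Omega_n$ has much less effect than all the elements of $\Omega_{n+1}$ together.

\begin{prop}\label{prop:effect}
There are positive rational numbers $c_1,c_2$ such that, for all $e\in\N$, $n\geq1$, $R\subset\Lambda$ and $g\in\Omega_n\setminus R$,
\begin{equation*}
c_1z^{4n}\leq\Phi_e(R)-\Phi_e(R\cup\{g\})\leq c_2z^{4n}\beta^{n/2}.
\end{equation*}
\end{prop}
\begin{proof}
Write $R'=R\cup\{g\}$, and choose a shortest element in each $\sim_{R'}$-class.
The difference $\Phi_e(R)-\Phi_e(R')$ is the total contribution of the $\sim_R$-classes which contain no chosen element.

First, we prove the lower bound.
Let $r_g=(xgyg^{-1})^2\in\widetilde{L}$.
By \eqref{eq:zeta}, we have $br_g\sim_{R'}r_gb$ and $br_g\not\sim_Rr_gb$.
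Place these two elements in one fixed coordinate of $\widetilde{\Gamma}$.
Their types do not depend on $g$, so their lengths are at most $4n+C$ by Lemma \ref{lem:length}.
At least one of their two $\sim_R$-classes contains no chosen element, and it contributes at least $z^{4n+C}$.

We turn to the upper bound.
Let $J(m)$ be the number of pairs $(\gamma,\gamma')$ with
\begin{equation}\label{eq:pairs}
\gamma\sim_{R'}\gamma',\qquad\gamma\not\sim_R\gamma',\qquad\abs{\gamma}+\abs{\gamma'}=m.
\end{equation}
Take a shortest element $\gamma$ of a $\sim_R$-class without a chosen element, and pair it with the chosen element $\gamma'$ of its $\sim_{R'}$-class.
Since $\abs{\gamma}\geq\abs{\gamma'}$, we obtain
\begin{equation}\label{eq:sumJ}
\Phi_e(R)-\Phi_e(R')\leq\sum_mJ(m)z^{m/2}.
\end{equation}
For given $m$, set $N=\eta m+2c$.
By Lemma \ref{lem:length}, the normal forms of the coordinates of a pair as in \eqref{eq:pairs} have at most $N$ letters in total, and their total $\Lambda$-length is at most $m$.
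Hence
\begin{equation}\label{eq:weight}
\mu(\gamma)\mu(\gamma')\geq\theta^m\varepsilon^N.
\end{equation}
We divide the sum \eqref{eq:sumJ} into two ranges.

\vspace{2mm}
\textit{The range $2c_0N\geq n$.}
Here $m\geq n/(2c_0\eta)-C$.
The total weight of all pairs is bounded, so \eqref{eq:weight} and \eqref{eq:eta} give $J(m)\leq C\beta^{(1+2\delta)m}$.
Thus $J(m)z^{m/2}\leq CY^m$, and this range contributes at most $CY^{n/(2c_0\eta)}\leq Cz^{4n}$.

\vspace{2mm}
\textit{The range $2c_0N<n$.}
Take a pair as in \eqref{eq:pairs}.
In some coordinate $\xi$, the normal forms $w$ and $w'$ of $\gamma_\xi$ and $\gamma'_\xi$ satisfy
\begin{equation*}
\varphi(w)=\varphi(w'),\qquad u_{R'}(w)=u_{R'}(w'),\qquad u_R(w)\neq u_R(w').
\end{equation*}
Among the occurrences of $b$ in $w$ and $w'$, there are two with different $R$-labels and equal $R'$-labels.
Indeed, otherwise $U_R\to U_{R'}$ would be injective on the subgroup generated by the generators that occur.

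Let $v$ be the concatenation of $w$ and the formal inverse of $w'$.
Then $\varphi(v)=1$, and every prefix of $w$ or $w'$ has the same image under $\varphi$ as some prefix of $v$.
So we can write $v=v_1v_2v_3$, where $\varphi(v_1)=(p,k)$ and $\varphi(v_1v_2)=(p',k')$ have different $R$-labels and equal $R'$-labels.
This implies that
\begin{equation*}
\psi(p^{-1}p')=\sigma(k)^{-1}\sigma(k')\,\zeta'
\end{equation*}
for some $\zeta'\in Z_\Lambda$ involving $g$.
We have $\abs{k},\abs{k'}\leq N$ and $2c_0N<\abs{g}$.
By Lemma \ref{lem:section} (ii), it follows that $\psi(p^{-1}p')=h\zeta$, where $\abs{h}_H\leq4c_0N$ and $\zeta\in Z_\Lambda$ still involves $g$.

Let $\mathcal{C}$ be the set of words over $\mathcal{A}$ with at most $N'=(1+4c_0)N$ letters which, after the letters in $S_K\cup\{b\}$ are deleted, represent an element of $Z_\Lambda$ involving $g$.
Let $u$ be a shortest word for $h^{-1}$ in the generators of $H$.
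After this deletion, $v_2$ and $v_3v_1$ represent $h\zeta$ and $(h\zeta)^{-1}$ in $H$.
Therefore
\begin{equation}\label{eq:twowords}
v_2u\in\mathcal{C},\qquad v_3v_1u^{-1}\in\mathcal{C}.
\end{equation}
Every word in $\mathcal{C}$ has a decomposition as in Lemma \ref{lem:four}, so its $\Lambda$-length is at least $4n$.
It is determined by $w_1,w_2,w_3,w_4w_0$ and the number of letters of $w_0$.
Hence the total weight of $\mathcal{C}$ is at most $2(N'+1)M(g)^4$.

Comparing $\Lambda$-lengths in \eqref{eq:twowords} gives $m+8c_0N\geq8n$.
Thus, in this range, $J(m)=0$ unless
\begin{equation}\label{eq:mlower}
m\geq8n-64c_0\eta n-C.
\end{equation}
The pair $(w,w')$ is recovered from the two words in \eqref{eq:twowords} and the numbers of letters of $u$, $v_3$ and $w$.
The product of the weights of these two words is $\mu(w)\mu(w')\mu(u)^2$, and $\mu(u)\geq(\varepsilon\theta)^{4c_0N}$.
So the sum of $\mu(w)\mu(w')$ over all pairs $(w,w')$ that arise is at most
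\begin{equation*}
4(N'+1)^5(\varepsilon\theta)^{-8c_0N}M(g)^8.
\end{equation*}
Summing over $\xi$, the component in $Q$ and the other coordinates multiplies the total weight by at most $\#X\cdot\#Q\cdot4^{\#X}$.
By \eqref{eq:weight} and Lemma \ref{lem:omega}, we obtain
\begin{equation*}
J(m)\leq C(N'+1)^5\,\theta^{-m}(\varepsilon\theta)^{-(1+8c_0)N}\beta^{-8n}\leq C\beta^{(1+2\delta)m}\beta^{-8n}.
\end{equation*}
In the last step, the strict inequality in \eqref{eq:eta} absorbs the polynomial factor.
By \eqref{eq:mlower} and \eqref{eq:eta}, this range contributes at most
\begin{equation*}
C\beta^{-8n}\,Y^{8n-64c_0\eta n}\leq Cz^{4n}\beta^{16\delta n}\beta^{n/4}=Cz^{4n}\beta^{n/2}.
\end{equation*}
Adding the two ranges proves the upper bound.
\end{proof}

\begin{theo}\label{theo:main}
Every computable real number $\alpha\geq1$ is the growth rate of a finitely presented marked group with solvable word problem.
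\end{theo}
\begin{proof}
For $\alpha=1$, take $\Z$.
Let $\alpha>1$, and keep the notation above.
Write $l_n=c_1z^{4n}$ and $h_n=c_2z^{4n}\beta^{n/2}$ for the bounds in Proposition \ref{prop:effect}.
By \eqref{eq:beta}, $h_n\to0$.
By Lemma \ref{lem:omega}, we can fix $n_0\geq1$ such that
\begin{equation}\label{eq:kakeya}
\#\Omega_{n+1}\cdot l_{n+1}\geq2h_n\quad\text{for all }n\geq n_0.
\end{equation}
Let $g_1,g_2,\ldots$ be the elements of $\bigcup_{n\geq n_0}\Omega_n$ in shortlex order, and set $n_j=\abs{g_j}$ for $j\geq1$.

As $\rho\to\infty$, the numbers $(1+\alpha^\rho)^{1/d}$ $(d=1,2,\ldots)$ become dense in the bounded interval $[1,f_{\widetilde{\Gamma}}(z)]$.
Fix a second frame and a rational number $\rho$ as in Proposition \ref{prop:formula}, with $\rho$ so large that every open subinterval of length $l_{n_0}$ contains one of these numbers.
We use this second frame for $\Theta$.
So far, no choice has depended on $e$.

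\vspace{2mm}
We describe an algorithm with input $e$.
It follows Kakeya's greedy procedure for the subsums of a series \cite{Kakeya}.
First, it searches for an integer $d(e)\geq1$ such that $\tau_e=(1+\alpha^\rho)^{1/d(e)}$ satisfies
\begin{equation}\label{eq:target}
\Phi_e(\emptyset)-l_{n_0}<\tau_e<\Phi_e(\emptyset).
\end{equation}
Such an integer exists, because $\Phi_e(\emptyset)-l_{n_0}\geq\Phi_e(\{g_1\})\geq1$.
The search terminates, because all the numbers in \eqref{eq:target} are computable.

Next, starting from $R_0=\emptyset$, the algorithm treats $g_1,g_2,\ldots$ in turn.
At step $j$, it approximates $\Phi_e(R_{j-1}\cup\{g_j\})$ until it has verified one of the inequalities
\begin{equation*}
\Phi_e(R_{j-1}\cup\{g_j\})>\tau_e,\qquad\Phi_e(R_{j-1}\cup\{g_j\})<\tau_e+h_{n_j}.
\end{equation*}
At least one of them is true, so the step terminates.
If the first one has been verified, then $g_j$ is \textit{accepted} and $R_j=R_{j-1}\cup\{g_j\}$.
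Otherwise $g_j$ is \textit{rejected} and $R_j=R_{j-1}$.
The set $R(e)=\bigcup_jR_j$ is decidable, uniformly in $e$.

We claim that $\Phi_e(R(e))=\tau_e$.
By construction, $\Phi_e(R_j)>\tau_e$ for all $j$.
If $g_j$ is rejected, then the upper bound in Proposition \ref{prop:effect} gives
\begin{equation}\label{eq:rejected}
\Phi_e(R_j)<\tau_e+2h_{n_j}.
\end{equation}
The element $g_1$ is rejected, by \eqref{eq:target} and the lower bound.
Moreover, whenever $g_j$ is rejected, some element of $\Omega_{n_j+1}$ is rejected as well.
Indeed, accepting all of them would lower $\Phi_e$ by at least $2h_{n_j}$ by \eqref{eq:kakeya}, and by \eqref{eq:rejected} the value would fall below $\tau_e$.
Thus \eqref{eq:rejected} holds for infinitely many $j$.
The claim follows from the monotonicity and continuity in Lemma \ref{lem:phi}.

\vspace{2mm}
By Theorem \ref{theo:kleene}, there exists $e$ with $W_e=R(e)$.
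For this $e$, the finitely presented group $\Gamma_e$ has solvable word problem by Lemma \ref{lem:relation}, and \eqref{eq:true} gives $f_{\Gamma_e}(z)=\tau_e$.
Let $A$ be the direct product of $d(e)$ copies of $\Gamma_e$.
Then
\begin{equation*}
z^\rho(f_A(z)-1)=z^\rho\bigl(\tau_e^{d(e)}-1\bigr)=z^\rho\alpha^\rho=1.
\end{equation*}
The group $\Theta(A)$ is finitely presented and has solvable word problem.
By Proposition \ref{prop:formula}, its growth rate is $\alpha$.
\end{proof}

\section{An application to the arithmetic of growth rates}\label{sec:6}

\subsection{Algebraic and transcendental growth rates}
The growth rates of compact hyperbolic Coxeter polygons and polyhedra are Salem numbers or quadratic units \cite{Parry}, and Pisot numbers appear as their limits (see \cite[Section 4]{Yukita}).
Finite presentability, even together with a solvable word problem, imposes no condition of this kind.

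\begin{cor}
Every real algebraic number $\alpha\geq1$ is the growth rate of a finitely presented marked group with solvable word problem, and the same holds for $\alpha=\pi$.
If $\alpha$ is not an algebraic integer, then the growth series of this group is not rational.
If $\alpha=\pi$, then the growth series satisfies no non-trivial linear differential equation with polynomial coefficients.
\end{cor}
\begin{proof}
These numbers are computable, so Theorem \ref{theo:main} applies.
For $\alpha>1$, the point $\alpha^{-1}$ is a singularity of the growth series by Pringsheim's theorem.
By Fatou's lemma, the reciprocals of the poles of a rational series with integer coefficients are algebraic integers.
If a series with integer coefficients satisfies a non-trivial linear differential equation with polynomial coefficients, then it satisfies one defined over $\mathbb{Q}$, and so its singularities are algebraic.
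\end{proof}

\subsection{Non-computable growth rates}
By Corollary \ref{cor:continuity} and the proof of Theorem \ref{theo:main}, a number $\alpha>1$ is computable if and only if $\alpha=\omega(\Theta(A))$ for a frame as in Proposition \ref{prop:formula} and a finitely presented group $A$ of order at least $3$ with solvable word problem.
Hence the theorem is optimal for groups of this form.

For an arbitrary finite presentation, enumerating the consequences of the relations approximates each $s_G(m)$ from above.
Since $\omega(G)=\inf_ms_G(m)^{1/m}$, the growth rate is the infimum of a computable sequence of rational numbers (compare \cite{BO}).
We do not know whether every non-computable number $\alpha>1$ with this property is the growth rate of a finitely presented group.

\end{document}
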